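\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
\textbf{Global survival stacking under arbitrary interval censoring and truncation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} Global survival stacking estimates a conditional survival function from binary regressions fitted by arbitrary learners. It rests on an identity for right-censored or truncated data, and whether it can be adapted to interval censoring was left open. We show that it can. If examination dates are recorded until the event is detected, the event time distribution solves a linear equation whose kernel is the difference of two binary regressions. The equation holds for every examination schedule, discrete or continuous, and for truncation on either or both sides. It contains the original identity and identifies everything that the data identify. We bound the error of the estimated curve by the error of the regressions, with explicit constants and optimal exponents. With local averaging as the learner, the method attains the minimax squared-error rate $n^{-2\beta/(3\beta+d)}$ for $\beta$-smooth dependence on $d$ covariates, with no regularity in time and no restriction on the number or spacing of examinations. If only the interval containing the event is recorded, stacking remains possible but is less stable, and we find the exact exponent.

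\medskip
\noindent\textit{Keywords:} Interval censoring, minimax rate, nonparametric, survival analysis, truncation

\section{Introduction}

The probability that a person with given characteristics remains event-free beyond a given time is central to medical prediction, and it usually has to be learned from incomplete records. \citet{Wolock2022} showed that, under right censoring and left truncation, or under right truncation alone, the conditional hazard is an explicit function of a few regressions with binary outcomes. Any classifier can estimate these regressions. They called the resulting method \emph{global survival stacking}.

Their identity requires detected events to be timed exactly. Many events, such as seroconversion, are detected only at clinic visits, and the authors pose the extension to interval censoring as an open question. The identity also needs a positivity condition, and it does not say how errors in the regressions affect the estimated curve.

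This article gives a more general identity and makes it quantitative:
\begin{enumerate}
\item One linear equation, built from two binary regressions, covers arbitrary interval censoring and two-sided truncation. Without any positivity condition, it characterizes the distributions compatible with the data (Theorem \ref{thm:id}).
\item For any learner, a uniform regression error $\epsilon$ gives a squared survival error of at most $8\epsilon$. For bounded densities and no truncation, a pooled squared error $r$ gives an absolute error of order $r^{1/3}$. Both orders are optimal, the second among all choices of outcomes to be stacked (Theorems \ref{thm:sup}--\ref{thm:opt}).
\item With a simple learner, the method is minimax optimal over a model in which the event time distribution and the schedule are arbitrary as functions of time (Theorem \ref{thm:rate}).
\item If the dates of the earlier negative examinations are discarded, the best orders become $\epsilon^{1/2}$ and no better than $r^{1/4}$ (Theorem \ref{thm:br}).
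\end{enumerate}
We first review earlier work. Section \ref{sec:methods} presents the data structure, the identity and the estimator. Section \ref{sec:results} states the guarantees, and Section \ref{sec:disc} discusses their limits. Proofs are in the Appendix.

\subsection{Review of related work}

The closest work is that of \citet{Wolock2022}, from whom we take the idea of stacking binary outcomes over time. For right-censored data with risk sets bounded below, stability of the plug-in map follows from the continuity of the product integral \citep{Gill1990}. Debiased estimation of survival functionals under left truncation and right censoring is treated by \citet{Morenz2024}.

Under interval censoring, the classical estimator is the nonparametric maximum likelihood estimator of \citet{Turnbull1976}, which solves a nonlinear equation. Its theory is developed by \citet{Groeneboom1992}, \citet{vandeGeer1993} and \citet{Schick2000}. As in the last of these papers, we measure error at the examination times. \citet{Oller2007} showed that the probabilities of observable intervals are identified. Histogram and least squares alternatives are studied by \citet{Birge1999} and \citet{Groeneboom2025}.

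Flexible methods with covariates have mostly been tied to one type of learner. \citet{Yao2021} and \citet{Cho2022} use forests, and the latter prove uniform consistency for two examinations with a positive joint density. The boosting method of \citet{Bian2026} takes a conditional survival estimate as an input. A single examination gives current status data, which form an ordinary binary regression problem. In that case \citet{Plancade2011} obtained minimax rates with a covariate, and \citet{Wolock2024} used general learners. If every planned examination date were known, each examination could be treated in the same way. The difficulty is that examinations stop once the event is found, so the recorded dates depend on the outcome.

Our equation compares the event time with an independent copy on the same schedule. This is related to the comparable pairs of \citet{Gehan1965}, \citet{Tsai1990} and \citet{Efron1999}, and to the linear balance equations used for ranking by \citet{Negahban2017}. The criterion in Section \ref{sec:rate} is a penalized adversarial moment criterion in the sense of \citet{Dikkala2020}. We know of no earlier form of the equation itself or of the error bounds below.

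\section{Materials and methods}\label{sec:methods}

\subsection{Data and parameter of interest}

Let $X$ be a covariate vector and $T\in(0,\infty]$ an event time. Write $F(\cdot\mid x)$ for the law of $T$ given $X=x$ in the target population, and $S(t\mid x)$ for its survival function. We abbreviate $F((a,b])$ to $F(a,b]$. Except in Section \ref{sec:rate}, we fix $x$ and drop it from the notation.

A \emph{schedule} is a random closed set $\cE\subset[0,\infty]$. Its points are the times at which we would learn whether the event has occurred. Put $W:=\min\cE$ and $Z:=\max\cE$. An individual can be sampled only if $T$ lies in the \emph{window} $(W,Z]$. Thus $W=0$ and $Z=\infty$ mean no truncation. Table \ref{tab:designs} gives examples, and different participants may follow different designs.

\begin{table}[h]
\centering
\begin{tabular}{ll}\toprule
Design & Schedule $\cE$\\\midrule
left truncation and right censoring & $[W,C]\cup\{\infty\}$\\
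right truncation; double truncation & $[0,Z]$;\quad $[W,Z]$\\
current status & $\{0,C,\infty\}$\\
interval censoring with delayed entry & $\{W,C_1,\dots,C_k,\infty\}$, with $k$ random\\
double censoring & $\{0\}\cup[C_1,C_2]\cup\{\infty\}$\\\bottomrule
\end{tabular}
\caption{Some study designs and their schedules.}\label{tab:designs}
\end{table}

For $s\in(W,Z]$ and $t\in[0,\infty)$, define the next and the most recent examination times by
\[
U_s:=\min(\cE\cap[s,\infty]),\qquad V_t:=\max\big(\{W\}\cup(\cE\cap[0,t])\big).
\]
The event is detected at $R:=U_T$, where $R=\infty$ means right censoring. Besides $X$, we observe the \emph{record} $O:=(Z,\cE\cap[0,R])$. Nothing is observed about examinations planned between $R$ and $Z$. We write $P$ for probability among sampled individuals with $X=x$, and $Pf$ for the mean of $f$. We assume the following throughout.

\medskip\noindent\textit{Assumption I:} Among sampled individuals, $F(W,Z]>0$, and given $\cE$ the law of $T$ is $F$ conditioned on $(W,Z]$.

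\medskip\noindent This holds if $T$ and $\cE$ are independent given $X$ in the target population. It also follows from either Assumption A or Assumption B of \citet{Wolock2022}, up to a convention on ties discussed in Section \ref{sec:compare}.

Errors can only be controlled at times when people are examined. We evaluate them at
\[
Y_t:=V_{t\wedge R},
\]
the last examination actually performed by time $t$, or the entry time if $t<W$. For a candidate distribution $\tilde F$ with survival function $\tilde S$, put $D:=S-\tilde S$ and, for $W\le v\le Z$,
\begin{equation}\label{eq:Gamma}
\Gamma(v)=\Gamma_{F,\tilde F}(W,Z,v):=\tilde F(W,Z]\,F(v,Z]-F(W,Z]\,\tilde F(v,Z].
\end{equation}
This is $F(W,Z]\tilde F(W,Z]$ times the difference between the two survival curves conditioned on the window. \emph{Without truncation, $\Gamma=D$.} For current status data with $C\sim G$, for example, $P\Gamma(Y_t)^2=\int_0^tD^2\,dG$. For right-censored data, $Y_t=\min(t,T,C)$.

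\subsection{Identification}

For $s\in(0,\infty]$, $t\in[0,\infty)$ and $w,z\in[0,\infty]$, define two binary outcomes:
\begin{align*}
A^+&:=\I(W\le w,\ Z\ge z,\ W<s\le Z,\ U_s\le t,\ U_s<R),\\
A^-&:=\I(W\le w,\ Z\ge z,\ W<s\le Z,\ R\le t,\ R<s).
\end{align*}
Apart from the conditions on the window, $A^+$ says that the first examination at or after $s$ took place by time $t$ and was negative. The outcome $A^-$ says that the event was detected before $s$ and by time $t$. Both are functions of the record. Let $K^\pm(s,t,w,z):=PA^\pm$ be their regressions on $X$, and set
\[
K:=K^+-K^-,\qquad K\tilde F(t,w,z):=\int K(s,t,w,z)\,\tilde F(ds).
\]
The index $w$ is unnecessary without left truncation, and $z$ is unnecessary without right truncation. Call $\tilde F$ \emph{compatible} with the data if, together with some law of the schedule, it satisfies Assumption I and produces the actual law of $O$.

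\begin{theorem}\label{thm:id}
The event time distribution satisfies
\begin{equation}\label{eq:id}
KF(t,w,z)=0\quad\text{for all }t,w,z.
\end{equation}
A distribution $\tilde F$ satisfies $K\tilde F=0$ if and only if, almost surely, $\Gamma(v)=0$ for all $v\in\cE$. Among distributions with $\tilde F(W,Z]>0$ almost surely, the solutions of $K\tilde F=0$ are exactly those compatible with the data.
\end{theorem}

Any feature of $F$ that is identified by the full law of the record is therefore identified by the two regressions.

\subsection{Estimation procedure}

\begin{enumerate}
\item Stack the outcomes $A^+$ and $A^-$ over values of their indices. Regress each on $X$ and the indices with any learner, and put $\hat K:=\hat K^+-\hat K^-$.
\item Choose a class $\cF$ of distributions that contains $F$. The class of all distributions is allowed.
\item For each $x$, choose $\hat F\in\cF$ to make $\hat K\hat F$ as small as possible, according to one of the criteria in Section \ref{sec:results}. Report its survival function $\hat S$.
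\end{enumerate}
Each criterion is convex in the candidate. On finite grids, with linear constraints defining $\cF$, the first two give linear programs. No weights or denominators are estimated. A fit made on a finite grid must be extended to all index values, and the error of the extension counts as regression error.

We take all fits and minimizers to be measurable. If an infimum is not attained, a point within $\eta$ of it may be used, which adds a multiple of $\eta$ to the bounds. From now on, $D$ and $\Gamma$ refer to $\tilde F=\hat F$, and $P$ averages over a new participant with the fit held fixed.

\subsection{Comparison to the original identity}\label{sec:compare}

Let $\cE=[W,C]\cup\{\infty\}$ and $Y:=\min(T,C)$. Put $H(dv):=P(Y\in dv,\,T\le C)$ and $\varrho(v):=P(W<v\le Y)$. With $w=\infty$ and $z=0$, equation \eqref{eq:id} reads
\[
\{\varrho(v)-H(\{v\})\}F(dv)=S(v)H(dv),\qquad\text{that is,}\qquad \varrho(v)F(dv)=S(v^-)H(dv).
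\]
The hazard is therefore $H(dv)/\varrho(v)$ wherever $\varrho>0$. This is equation (1) of \citet{Wolock2022}, whose numerator and denominator are factorizations of $H$ and $\varrho$. Those authors also sample individuals with $T=W$. The proof of \eqref{eq:id} is unchanged if $(W,Z]$ is replaced by $[W,Z]$, and it then gives their convention exactly. Right truncation is covered by Theorem \ref{thm:id} without reversing time.

\section{Results}\label{sec:results}

\subsection{Error bounds for arbitrary learners}

The next two theorems are deterministic. They hold for every realization of the fit and every $x$, so they can be averaged over both.

\begin{theorem}\label{thm:sup}
Let $\hat F$ minimize $\|\hat K\tilde F\|_\infty$ over $\tilde F\in\cF$, and let $\epsilon:=\|\hat K-K\|_\infty$.
\begin{enumerate}
\item[(a)] For every law of the schedule, $\ \sup_tP\Gamma(Y_t)^2\le8\epsilon$.
\item[(b)] If $\cE=[W,C]\cup\{\infty\}$, then for $w<t$ with $S(t)>0$,
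\[
P(W\le w,\,Y\ge t)\,\Big|\hat S(t)-\frac{\hat S(w)}{S(w)}S(t)\Big|\le4\epsilon .
\]
\end{enumerate}
\end{theorem}

Part (b) shows that the same estimator keeps the classical linear stability under continuous monitoring. Under truncation, the bound in (a) carries the weight $\hat F(W,Z]$. This weight equals one for participants whose window is $(0,\infty]$. If every member of $\cF$ gives mass at least $\gamma$ to every window, the mean squared error of the curves conditioned on the window is at most $8\epsilon/\gamma^4$.

Pooled regression targets an average error rather than a uniform one, and a different stacking grid turns this to advantage. Suppose $Z=\infty$, set $w=\infty$ and $z=0$, and scale the study period to $[0,1]$. For $M\ge1$, let $\cF_M$ be the distributions with density at most $M$ on $(0,1]$. Fix $h\in(0,1]$ and draw the indices independently as follows:
\begin{itemize}
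\item $s$ is uniform on $(0,1)$ with probability $1/2$, and equals $\infty$ otherwise;
\item $I:=(p,q\wedge1]$, where $p$ is uniform on $(0,1)$ and $q-p$ is exponential with mean $h$.
\end{itemize}
Use as outcomes the increments $A^\pm(s,I)$ of $A^\pm$ over $t\in I$, which are again binary. They are the same for all $s>1$, so we identify these values with $s=\infty$. The pooled squared error is
\[
r_h:=h^{-1}E_{s,I}\big[(\hat K^+-K^+)^2+(\hat K^--K^-)^2\big].
\]
Any fixed time lies in $I$ with probability at most $h$. Hence $h^{-1}E_{s,I}(A^++A^-)\le1$ for every record, and without covariates sample means give $Er_h\le1/n$.

\begin{theorem}\label{thm:pool}
Suppose $Z=\infty$ and $F\in\cF_M$. Let $\hat F$ minimize $E_I|\int\hat K(s,I)\tilde F(ds)|$ over $\cF_M$. For every law of the schedule,
\[
\int_0^1P\big\{|D(Y_t)|-|D(W)|\big\}\,dt\le M\Big(\frac h2+17\sqrt{r_h/h}\Big).
\]
In particular, if there is no truncation, $h=r^{1/3}$ and $r_h\le r$, then $\int_0^1P|D(Y_t)|\,dt\le18Mr^{1/3}$.
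\end{theorem}

\subsection{Optimality}

Other outcomes might conceivably give a more stable reconstruction. Define a \emph{stacking scheme} to be any family $(A_\zeta)$ of real functions of the record, together with a measure $\pi$ such that $\int A_\zeta(O)^2\pi(d\zeta)\le1$ for every record. The pooled error of fitted values $\hat m_\zeta$ is $\int(\hat m_\zeta-PA_\zeta)^2\pi(d\zeta)$. The scheme of Theorem \ref{thm:pool} is of this form. A \emph{rule} is any map from fitted values to a curve $\hat S$. Below, $c>0$ denotes an absolute constant.

\begin{theorem}\label{thm:opt}
Consider current status data with $C$ uniform on $(0,1)$, and let $\epsilon,r\in(0,1]$.
\begin{enumerate}
\item[(a)] For every rule, there are $F\in\cF_1$ and a fit with $\|\hat K-K\|_\infty\le\epsilon$ such that $PD(Y_1)^2\ge c\epsilon$.
\item[(b)] For every stacking scheme and every rule, there are $F\in\cF_1$ and a fit with pooled error at most $r$ such that $\int_0^1P|D(Y_t)|\,dt\ge cr^{1/3}$.
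\end{enumerate}
\end{theorem}

\subsection{Rate of convergence}\label{sec:rate}

We now show that the density bound of Theorem \ref{thm:pool} is not needed for an optimal rate when the learner is a local average. Let $X\in[0,1]^d$, and let $P_x$ be the law of the record given $X=x$. With $H^2(P,Q):=\int(\sqrt{dP}-\sqrt{dQ})^2$, suppose that for some $\beta\in(0,1]$,
\begin{equation}\label{eq:holder}
H(P_x,P_{x'})\le\|x-x'\|^\beta\quad\text{for all }x,x'.
\end{equation}
Given $n$ independent observations, divide $[0,1]^d$ into cubes of side $b$, where $1/b=\lceil n^{1/(3\beta+d)}\rceil$. Fit every regression by its sample mean $\mathbb P$ within the cube.

For a finite signed measure $\nu$ and a bounded function $\psi(w,z,v)$, define the following function of the record:
\begin{equation}\label{eq:pair}
\langle\nu,\psi\rangle:=\int_{(W,Z]}\sgn(R-U_s)\,\psi(W,Z,U_s\wedge R)\,\nu(ds),
\end{equation}
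where the sign is zero if $R=U_s$. If $\psi$ is the indicator of $\{W\le w,Z\ge z,v\le t\}$, then $P\langle\tilde F,\psi\rangle=K\tilde F(t,w,z)$ and $\mathbb P\langle\tilde F,\psi\rangle=\hat K\tilde F(t,w,z)$. In general, $\mathbb P\langle\tilde F,\psi\rangle$ integrates $\psi$ against the fitted residual. Let $\Psi$ consist of the functions
\[
\psi(w,z,v)=F_1(w,z]\,\Gamma_{F_2,F_3}(w,z,v)\,\I(v\le t),
\]
where $F_1,F_2,F_3$ are distributions and $t<\infty$. In each nonempty cube, let $\hat F$ minimize over $\cF$ the criterion
\[
N(\tilde F):=\sup_{\psi\in\Psi}\mathbb P\big\{\langle\tilde F,\psi\rangle-\tfrac14\psi(W,Z,R)^2\big\}.
\]
In an empty cube, $\hat F$ is arbitrary. There is no tuning parameter in the time direction.

\begin{theorem}\label{thm:rate}
Suppose that \eqref{eq:holder} holds and that $F(\cdot\mid x)\in\cF$ for all $x$. There is a constant $B_d$, depending only on $d$, such that
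\[
\sup_t\,E\int P_x\Gamma(Y_t)^2\,P_X(dx)\le B_d\,n^{-2\beta/(3\beta+d)},
\]
where $P_X$ is the law of $X$ among sampled individuals. Without covariates, the bound is $B_0n^{-2/3}$. No estimator has worst-case risk of smaller order, even over current status models satisfying \eqref{eq:holder}.
\end{theorem}

The distribution $F$ may have atoms. Examinations may be arbitrarily many and arbitrarily close, and risk sets may vanish. For $d=1$, the rate is that found by \citet{Plancade2011} for current status data with one derivative in time. No schedule is harder than a single examination, even though examinations stop at detection.

\subsection{When only the bracketing interval is recorded}

Some data sets retain only the bracket $(L,R]$, where $L$ is the last examination before $R$. Consider finite schedules without truncation. The natural stacked regression is then $J(s,t):=P(L\le s,R\le t)$, for $s,t\in[0,\infty]$. Let $\mathcal M_k$, for $k\ge1$, be the set of models whose mean number of examinations in $(0,\infty)$ is at most $k$. Given a fit $\hat J$, choose the model in $\mathcal M_k$ whose regression is uniformly closest to $\hat J$, and let $\hat F$ be its event time distribution.

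\begin{theorem}\label{thm:br}
Let $\epsilon,r\in(0,1]$.
\begin{enumerate}
\item[(a)] If the true model is in $\mathcal M_k$ and $\|\hat J-J\|_\infty\le\epsilon$, then $P\max_{v\in\cE}D(v)^2\le B\sqrt{k\epsilon}$ for an absolute constant $B$.
\item[(b)] For every rule, there are a model in $\mathcal M_2$ and a fit with $\|\hat J-J\|_\infty\le\epsilon$ such that $\sup_tPD(Y_t)^2\ge c\sqrt\epsilon$.
\item[(c)] For every stacking scheme whose outcomes depend only on $(L,R)$ and every rule, there are a model in $\mathcal M_2$ with $F\in\cF_2$ and a fit with pooled error at most $r$ such that $\int_0^1P|D(Y_t)|\,dt\ge cr^{1/4}$.
\end{enumerate}
\end{theorem}

The earlier negative examinations do not enter the likelihood for $F$. Nevertheless, Theorems \ref{thm:sup} and \ref{thm:pool} have no counterpart of the same order without them.

\section{Discussion}\label{sec:disc}

Global survival stacking extends to interval censoring, and the extension needs only two regressions and a convex optimization. The same equation handles censoring and truncation in any combination. The comparison with Theorem \ref{thm:br} gives a practical reason to keep the dates of all negative examinations.

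Some questions remain. Under truncation, the loss is weighted by the mass that the true and the fitted distributions give to the window. It is therefore informative only if $\cF$, or the presence of untruncated participants, keeps the fitted mass away from zero. With delayed entry, Theorem \ref{thm:pool} bounds only the growth of the error after entry, and it does not cover right truncation. We do not know the optimal dependence on $k$ in Theorem \ref{thm:br}(a). We have not studied numerical performance, or the cost of evaluating the supremum in the criterion $N$.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Details of the identification result}

We use the notation \eqref{eq:pair} and abbreviate $\psi(W,Z,v)$ to $\psi(v)$. Put $a_0:=F(W,Z]$ and $b_0:=\tilde F(W,Z]$. The first lemma uses Assumption I. The second holds for every record and uses no model.

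\begin{lemma}\label{lem:ex}
For bounded $\psi$, we have $E[\langle F,\psi\rangle\mid\cE]=0$ and $P\langle F,\psi\rangle^2\le2P\psi(R)^2$.
\end{lemma}

\begin{proof}
Given $\cE$, let $T'$ be an independent copy of $T$ and put $R':=U_{T'}$. Then
\[
\langle F,\psi\rangle=a_0\,E[\sgn(R-R')\psi(R\wedge R')\mid\cE,T].
\]
The integrand is antisymmetric in the exchangeable pair $(R,R')$, which gives the first claim. The second follows from Jensen's inequality, $a_0\le1$ and $\psi(R\wedge R')^2\le\psi(R)^2+\psi(R')^2$.
\end{proof}

\begin{lemma}\label{lem:path}
Fix a record, a time $t<\infty$ and a finite signed measure $\nu$, and put $\omega(v):=\nu(v,Z]$. Let $\varphi\ge0$ be convex and continuously differentiable, with $\varphi(0)=0$. Then
\[
\varphi(\omega(W))-\big\langle\nu,\varphi'(\omega)\I_{[0,t]}\big\rangle\ \ge\
\begin{cases}\varphi(\omega(Y_t))&\text{if }R>t,\\ \varphi'(\omega(R))\,\omega(R)&\text{if }R\le t.\end{cases}
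\]
In both cases the right side is at least $\varphi(\omega(Y_t))$.
\end{lemma}

\begin{proof}
For $s\in(W,Z]$, the conditions $U_s\le v$ and $s\le V_v$ are equivalent. So $\bar\omega(v):=\omega(V_v)$ is right-continuous and of bounded variation, and on $(0,\infty)$ the image of $\nu|_{(W,Z]}$ under $s\mapsto U_s$ is $-d\bar\omega$. Also $\bar\omega=\omega$ on $\cE$, and $\bar\omega(0)=\omega(W)$. Since $U_s>R$ exactly when $s>R$,
\[
-\big\langle\nu,\varphi'(\omega)\I_{[0,t]}\big\rangle=\int_{(0,t]\cap(0,R)}\varphi'(\bar\omega)\,d\bar\omega+\I(R\le t)\,\varphi'(\omega(R))\,\omega(R).
\]
We have $\varphi'(\bar\omega)\,d\bar\omega\ge d\varphi(\bar\omega)$ as measures. The continuous parts agree by the chain rule, and at a jump the inequality is convexity. If $R>t$, the integral is thus at least $\varphi(\omega(Y_t))-\varphi(\omega(W))$. If $R\le t$, it is at least $\varphi(\bar\omega(R^-))-\varphi(\omega(W))\ge-\varphi(\omega(W))$. In the latter case $Y_t=R$, and $\varphi'(y)y\ge\varphi(y)$ gives the last statement.
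\end{proof}

Take $\nu=b_0F-a_0\tilde F$ and $\varphi(y)=y^2/2$. Then $\omega=\Gamma$ and $\Gamma(W)=0$. With $\Gamma_t:=\Gamma\I_{[0,t]}$, every record satisfies
\begin{equation}\label{eq:key}
a_0\langle\tilde F,\Gamma_t\rangle-b_0\langle F,\Gamma_t\rangle\ge\tfrac12\Gamma(Y_t)^2+\tfrac12\Gamma_t(R)^2 .
\end{equation}
Divide by $a_0\le1$ and take expectations. The term $(b_0/a_0)\langle F,\Gamma_t\rangle$ is bounded, and it has mean zero by Lemma \ref{lem:ex}. Hence $P\Gamma(Y_t)^2\le2P\langle\tilde F,\Gamma_t\rangle$. Next,
\[
\Gamma(v)=\iint_{p<q}\I(W<p\le v<q\le Z)\,\{\tilde F(dp)F(dq)-F(dp)\tilde F(dq)\}.
\]
The measure in braces has total variation at most one on $\{p<q\}$. For fixed $p$ and $q$, the indicator times $\I(v\le t)$ is a pointwise limit of differences of two indicators of the form $\I(W\le w,Z\ge z,v\le t')$. Therefore $|P\langle\tilde F,\Gamma_t\rangle|\le2\|K\tilde F\|_\infty$, and
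\begin{equation}\label{eq:stab}
\sup_tP\Gamma(Y_t)^2\le4\|K\tilde F\|_\infty\quad\text{for every distribution }\tilde F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Equation \eqref{eq:id} is Lemma \ref{lem:ex} for indicator functions.

Suppose $K\tilde F=0$. By \eqref{eq:stab}, for almost every schedule, $E[\Gamma(Y_t)^2\mid\cE]=0$ for all rational $t$. Fix such a schedule. Put $a(t):=F(V_t,Z]$, $b(t):=\tilde F(V_t,Z]$ and $t_0:=\inf\{t:a(t)=0\}>0$. The event $R>t$ has conditional probability $a(t)/a_0$, and on it $Y_t=V_t$. By right-continuity, $b_0a=a_0b$ on $[0,t_0)$. Now let $t_0<\infty$. If $a(t_0^-)=0$, then $b(t_0^-)=0$. Otherwise $R=t_0$ has positive conditional probability, so $\Gamma(t_0)=0$ and $b(t_0)=0$. In both cases $a=b=0$ on $[t_0,\infty)$. Thus $\Gamma=0$ on $\cE$.

Conversely, suppose $\Gamma=0$ on $\cE$ almost surely. The image of $\tilde F|_{(W,Z]}$ under $s\mapsto U_s$ is then $b_0/a_0$ times that of $F|_{(W,Z]}$. So $\langle\tilde F,\psi\rangle=(b_0/a_0)\langle F,\psi\rangle$, which has mean zero, and $K\tilde F=0$.

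If moreover $b_0>0$ almost surely, then $F$ and $\tilde F$ give the same law of $R$ given $\cE$. Keeping the law of $\cE$ shows that $\tilde F$ is compatible. Finally, a compatible $\tilde F$ solves $K\tilde F=0$ by \eqref{eq:id}, because $K$ depends only on the law of $O$.
\end{proof}

\section{Details of the error bounds}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Since $KF=0$, we have $\|K\hat F\|_\infty\le\|\hat K\hat F\|_\infty+\epsilon\le\|\hat KF\|_\infty+\epsilon\le2\epsilon$. Part (a) follows from \eqref{eq:stab}.

For (b), let $\mu$ be the signed measure with distribution function $K\hat F(\cdot,w,0)$. It gives mass at most $4\epsilon$, in absolute value, to any interval. Put $g(v):=P\{\I(W\le w,C\ge v)/S(W)\}$. By Assumption I, on $(w,t]$,
\[
\mu(dv)=g(v)\{S(v)\hat F(dv)-\hat S(v)F(dv)\}=-\kappa(v)S(v)\,d(\hat S/S)(v),
\]
where $\kappa(v):=g(v)S(v^-)=P(W\le w,Y\ge v)$. We may assume $\kappa(t)>0$. The function $1/(\kappa S)$ is nondecreasing, so it is a mixture of indicators of intervals with total weight $1/\{\kappa(t)S(t)\}$. Hence
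\[
\Big|\frac{\hat S(t)}{S(t)}-\frac{\hat S(w)}{S(w)}\Big|=\Big|\int_{(w,t]}\frac{d\mu}{\kappa S}\Big|\le\frac{4\epsilon}{\kappa(t)S(t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pool}]
Let $\mu$ be the signed measure with distribution function $K\hat F(\cdot,\infty,0)$. Each member of $\cF_M$, with its mass beyond $1$ moved to $\infty$, is at most $2M$ times the law of the index $s$. The comparison of $\hat F$ with $F$ used above, followed by the Cauchy--Schwarz inequality, gives
\[
E_I|\mu(I)|\le4M\,E_{s,I}|\hat K-K|\le4M\sqrt{2hr_h}.
\]
Let $\varphi(0)=0$ and $\varphi'(y)=\max\{-1,\min(1,y/(Mh))\}$, so that $|y|-Mh/2\le\varphi(y)\le|y|$. Apply Lemma \ref{lem:path} with $\nu=F-\hat F$, for which $\omega=D$. Take expectations, use Lemma \ref{lem:ex}, and integrate over $t\in[0,1]$:
\[
\int_0^1P\{|D(Y_t)|-|D(W)|\}\,dt\le\frac{Mh}2+\int_{(0,1]}\psi\,d\mu,\qquad\psi(v):=(1-v)\varphi'(D(v)).
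\]
On $[0,1]$, $D$ is $M$-Lipschitz and $D(0)=0$. So $\psi(0)=0$, $|\psi|\le1$ and $|\psi'|\le1+1/h$ almost everywhere. Put $g:=\psi'+\psi/h$, so that $|g|\le3/h$. For $v\in(0,1]$,
\[
E_I[g(p)\I(v\in I)]=\int_0^vg(p)e^{-(v-p)/h}\,dp=\psi(v).
\]
Therefore $\int\psi\,d\mu=E_I[g(p)\mu(I)]\le12\sqrt2\,M\sqrt{r_h/h}\le17M\sqrt{r_h/h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $i=1,\dots,m$, let $\xi_i(t):=\sin(2\pi mt)/(4\pi m)$ on $((i-1)/m,i/m]$, and zero elsewhere. For $\sigma\in\{-1,1\}^m$, put $F_\sigma(t):=t/2+\sum_i\sigma_i\xi_i(t)$ and $F_0(t):=t/2$ on $[0,1]$, with the remaining mass at $2$. These distributions belong to $\cF_1$. The record is equivalent to $(C,\I(T\le C))$, and $Y_t=C\,\I(C\le t)$. In both parts, we give the rule the exact regressions of $F_0$.

(a) Take $m=\lceil\epsilon^{-1/2}\rceil$ and $\sigma_i\equiv1$. The kernels of $F_\sigma$ and $F_0$ differ by at most $\sup_t|\int_0^t\sum_i\xi_i|\le m^{-2}\le\epsilon$. The loss is $\int_0^1D^2$, and $\int_0^1(F_\sigma-F_0)^2=1/(32\pi^2m^2)$. Under one of the two models, the loss is at least a quarter of this.

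(b) Take $m=\lceil r^{-1/3}\rceil$. The law of the record under $F_\sigma$ is $P_0+\sum_i\sigma_i\mu_i$, where $\mu_i$ has total variation $2\int|\xi_i|\le m^{-2}$. By Minkowski's inequality, $g_i(\zeta):=\int A_\zeta\,d\mu_i$ has norm at most $m^{-2}$ in $L^2(\pi)$. Averaging over signs shows that $\|\sum_i\sigma_ig_i\|^2\le m^{-3}\le r$ for some $\sigma$. The loss is at least $\int_0^1(1-v)|D(v)|\,dv$. In this distance, $F_\sigma$ and $F_0$ are $1/(4\pi^2m)$ apart, so the loss is at least half of this under one of them.
\end{proof}

\section{Details of the convergence rate}

Write $N_{[\,]}(\eta)$ for the number of brackets of $L^2(Q)$-size $\eta$ needed to cover a class. Let $Q_m$ be the empirical measure of $m$ independent draws from $Q$. We use three results from \citet{VW1996}, with outer expectations where needed.
\begin{itemize}
\item Monotone functions with values in $[0,1]$ have $\log N_{[\,]}(\eta)\lesssim1/\eta$, uniformly in $Q$ (Theorem 2.7.5).
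\item If $|f|\le2$ and $Qf^2<\delta^2$ throughout a class, then $\Delta:=\sup_f|Q_mf-Qf|$ satisfies $E\Delta\lesssim m^{-1/2}\mathcal J\{1+\mathcal J/(\delta^2\sqrt m)\}$, where $\mathcal J:=\int_0^\delta\{1+\log N_{[\,]}(\eta)\}^{1/2}d\eta$ (Lemma 3.4.2).
\item For such a class, $(E\Delta^3)^{1/3}\lesssim E\Delta+m^{-2/3}$ (Theorem 2.14.5 with $p=3$).
\end{itemize}

\begin{lemma}\label{lem:emp}
Let a class satisfy $|f|\le2$ and $\log N_{[\,]}(\eta)\le A/\eta$, and let $H(P,Q)\le\tau$. For each $\lambda>0$,
\[
E\sup_f\big\{|Q_mf-Pf|-\lambda Pf^2\big\}_+\lesssim m^{-2/3}+\tau^2,
\]
with a constant depending only on $A$ and $\lambda$.
\end{lemma}

\begin{proof}
We have $|Qf-Pf|\le\tau\{2Pf^2+2Qf^2\}^{1/2}$ and $Qf^2\le2Pf^2+8\tau^2$. After decreasing $\lambda$, it therefore suffices to treat $P=Q$. Let $\delta_j:=2^jm^{-1/3}$, and let $\Delta_j$ be the supremum of $|Q_mf-Qf|$ over $Qf^2<\delta_j^2$. Only indices with $\delta_j\le4$ are needed. For these, $\mathcal J\lesssim\delta_j^{1/2}$, and the results above give $E\Delta_j^2\lesssim2^jm^{-4/3}$. The supremum in the lemma is at most
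\[
\Delta_0+\sum_{j\ge1}(\Delta_j-\lambda\delta_{j-1}^2)_+\le\Delta_0+\sum_{j\ge1}\frac{\Delta_j^2}{\lambda\delta_{j-1}^2},
\]
whose expectation is of order at most $m^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Upper bound.} Fix $x$ in a cube of positive probability, and write $P=P_x$ and $F=F(\cdot\mid x)$. Condition on the cube containing $m\ge1$ observations. Their records are independent draws from a mixture $Q$ of the laws $P_{x'}$ over the cube, and $\mathbb P=Q_m$. By convexity of $H^2$, we have $H^2(P,Q)\le\tau^2:=(\sqrt d\,b)^{2\beta}$.

Inequality \eqref{eq:key} holds for each of these records, with $\tilde F=\hat F$. Both $a_0\Gamma_t$ and $-b_0\Gamma_t$ belong to $\Psi$, and their squares are at most $\Gamma_t^2$. Hence
\[
\tfrac12\mathbb P\Gamma(Y_t)^2+\tfrac12\mathbb P\Gamma_t(R)^2\le N(\hat F)+N(F)+\tfrac12\mathbb P\Gamma_t(R)^2 .
\]
Since $N(\hat F)\le N(F)$, this gives
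\begin{equation}\label{eq:basic}
\mathbb P\Gamma(Y_t)^2\le4N(F).
\end{equation}
The right side involves only the true distribution, which is why no regularity of the schedule is needed.

Put $f_\psi:=\langle F,\psi\rangle-\frac14\psi(R)^2$, so that $N(F)=\sup_\psi\mathbb Pf_\psi$ and $|f_\psi|\le2$. By Lemma \ref{lem:ex}, $Pf_\psi=-\frac14P\psi(R)^2$ and $Pf_\psi^2\le\frac{33}8P\psi(R)^2$. Thus $Pf_\psi\le-Pf_\psi^2/17$.

Every $\psi\in\Psi$ is a fixed polynomial in boundedly many monotone $[0,1]$-valued functions, each of one coordinate. So $\Psi$ has bracketing entropy $\lesssim1/\eta$ under every law of $(w,z,v)$. A bracket $[\ell,u]$ for $\psi$ gives a bracket for $\langle F,\psi\rangle$ of width at most $\int_{(W,Z]}(u-\ell)(U_s\wedge R)F(ds)$. By Jensen's inequality, the class $\{f_\psi\}$ also has bracketing entropy $\lesssim1/\eta$ in $L^2(Q)$. Lemma \ref{lem:emp} with $\lambda=1/17$ now yields $EN(F)\lesssim m^{-2/3}+\tau^2$.

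For fixed $t$, the functions $f=\Gamma_{F,\tilde F}(W,Z,Y_t)^2$, indexed by $\tilde F$, obey the same entropy bound and satisfy $f^2\le f$. Lemma \ref{lem:emp} with $\lambda=1/2$ and \eqref{eq:basic} give
\[
\tfrac12E\,P\Gamma(Y_t)^2\le E\,\mathbb P\Gamma(Y_t)^2+O(m^{-2/3}+\tau^2)\lesssim(m+1)^{-2/3}+\tau^2 .
\]
The final bound is trivial for $m=0$. If the cube has probability $p_j$, then $E(m+1)^{-1}\le1/(np_j)$. By Jensen's and H\"older's inequalities, the integrated risk is at most a constant times
\[
\sum_jp_j(np_j)^{-2/3}+\tau^2\le(nb^d)^{-2/3}+\tau^2\lesssim n^{-2\beta/(3\beta+d)} .
\]

\emph{Lower bound.} Let $X$ and $C$ be independent and uniform, and use the functions $\xi_i$ above with $m=4\lceil b^{-\beta}\rceil$. Keep only those supported in $[1/4,3/4]$. On cube $j$, let $g_j(x)$ be the distance to its boundary divided by $b$, and let $g_j=0$ elsewhere. If $d=0$, take one cube and $g_1=1/2$. For signs $\sigma_{ij}$, put
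\[
F_\sigma(t\mid x):=t/2+\sum_{i,j}\sigma_{ij}g_j(x)\xi_i(t),\qquad t\in[0,1].
\]
On $[1/4,3/4]$ these functions take values in $[1/16,9/16]$. So the squared Hellinger distance between two record laws is at most five times the squared $L^2(0,1)$ distance between their distribution functions. Since
\[
|F_\sigma(t\mid x)-F_\sigma(t\mid x')|\le\frac{\min(1,\|x-x'\|/b)}{4\pi m}\le\frac{\|x-x'\|^\beta}{4\pi},
\]
condition \eqref{eq:holder} holds. Changing one sign changes the law of one observation by $H^2\le m^{-3}b^d\le1/n$, and hence the law of the sample by $H^2\le1$. Assouad's lemma \citep[Theorem 2.12]{Tsybakov2009} then says that any estimator of the signs errs, for some $\sigma$, on a fixed positive fraction of them in expectation. Given $\hat S$, estimate each sign by the closer alternative in $L^2$ on its cell. Each wrong sign contributes at least a constant times $m^{-3}b^d$ to the loss at $t=1$, and there are $mb^{-d}/2$ signs. The risk is therefore at least a constant times $m^{-2}\asymp n^{-2\beta/(3\beta+d)}$.
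\end{proof}

\section{Details for bracketing intervals}

\begin{proof}[Proof of Theorem \ref{thm:br}(a)]
Let $\tilde P$ be the selected model. Its regression is within $2\epsilon$ of $J$. We use a smoothed version of the usual test between two likelihoods, in which the denominator is their average \citep[compare][]{vandeGeer1993}.

Put $u:=(F+\hat F)/2$, viewed as a distribution function. There is a $1$-Lipschitz function $f$ on $[0,1]$ with $f(0)=f(1)=0$ and $(F-\hat F)/2=f\circ u$. Extend $f$ by odd reflection at the integers. Convolve it with a smooth even probability density supported on $[-\eta,\eta]$, where $\eta:=\sqrt{\epsilon/k}$. The result $g$ satisfies
\[
g(0)=g(1)=0,\quad|g-f|\le\eta,\quad|g'|\le1,\quad|g''|\lesssim\eta^{-1},\quad|g'''|\lesssim\eta^{-2}.
\]
Let $\phi(y,y'):=\int_0^1g'(y+\theta(y'-y))\,d\theta$ be its divided difference. The first partial derivatives of $\phi$ are $O(\eta^{-1})$, and $\partial_1\partial_2\phi=O(\eta^{-2})$. Off the diagonal,
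\[
|\partial_1\partial_2\phi|=\frac{|g'(y)+g'(y')-2\phi|}{(y'-y)^2}\le\frac4{(y'-y)^2}.
\]
So $\iint_{[0,1]^2}|\partial_1\partial_2\phi|\lesssim\eta^{-1}$. The distribution functions of $(u(L),u(R))$ under $P$ and $\tilde P$ differ by at most $2\epsilon$. Integration by parts gives $|(P-\tilde P)\phi(u(L),u(R))|\lesssim\epsilon/\eta$.

Fix a schedule. Let $u_j$, $f_j$ and $g_j$ be the increments of $u$, $f\circ u$ and $g\circ u$ over its cells, omitting cells with $u_j=0$. Cell $j$ has probability $u_j+f_j$ under $F$ and $u_j-f_j$ under $\hat F$, and on it $\phi=g_j/u_j$. As $\sum_jg_j=0$, the conditional mean of $\phi$ is $\sum_jf_jg_j/u_j$ under $F$, and the negative of this under $\hat F$. Since $|f_j|\le u_j$ and $|g_j-f_j|\le2\eta$, each term is at least $f_j^2/u_j-2\eta$. Moreover,
\[
\sum_jf_j^2/u_j\ge\Big(\sum_j|f_j|\Big)^2\ge\max_{v\in\cE}D(v)^2 .
\]
Average over each model's own schedule, which has at most $k+1$ cells on average. This gives
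\[
P\max_{v\in\cE}D(v)^2\le(P-\tilde P)\phi+4\eta(k+1)\lesssim\sqrt{k\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:br}(b)]
We construct two models whose bracket laws nearly cancel. Let $\ell\ge8$ be an integer, $m:=16\ell^2$ and $N:=2m+1$. Let $e_1,\dots,e_m$ repeat the pattern of $\ell$ values $+1$, then $2\ell$ values $-1$, then $\ell$ values $+1$. Put $\theta_j:=\sum_{i\le j}e_i$, with $\theta_0=0$. The partial sums of $(\theta_j)$ lie in $[0,\ell^2]$, and $\theta_m=\sum_j\theta_j=0$.

Define two distribution functions at the times $1,\dots,N$, starting from $F_1=1/2$ and $\tilde F_1=1/2+1/(8N)$. Between $2j-1$ and $2j$, only $F$ increases, by $(1+e_j/2)/(8m)$. Between $2j$ and $2j+1$, only $\tilde F$ increases, by $1/(8m)$. All values lie in $[1/2,2/3]$, and
\[
F_i-\tilde F_i=\frac{\theta_{\lfloor i/2\rfloor}}{16m}+\frac{\I(i\text{ even})}{8m}-\frac1{8N}.
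\]
It follows that $N^{-1}\sum_i(F_i-\tilde F_i)^2\gtrsim\ell^{-2}$. The partial sums $\sigma_i:=\sum_{i'\le i}(F_{i'}-\tilde F_{i'})$ satisfy $\sigma_0=\sigma_N=0$ and $|\sigma_i|\le\ell^2/(8m)+1/(8N)\le1/64$.

Put $\rho:=1/(256m)$. Define weights by $\tilde\gamma_i-\gamma_i=\sigma_i$ and $\gamma_0=\gamma_N=0$, and, for $1\le i<N$, by
\[
\gamma_i(F_{i+1}-F_i)=\rho\quad(i\text{ odd}),\qquad\tilde\gamma_i(\tilde F_{i+1}-\tilde F_i)=\rho\quad(i\text{ even}).
\]
These two equations give $\gamma_i\in\{1/48,1/16\}$ and $\tilde\gamma_i=1/32$, respectively. So all weights lie in $[0,5/64]$. Set
\begin{align*}
\alpha_i&:=\tilde F_i(1-\tilde F_i)-(1-\tilde F_i)\gamma_i-\tilde F_i\gamma_{i-1},\\
\tilde\alpha_i&:=F_i(1-F_i)-(1-F_i)\tilde\gamma_i-F_i\tilde\gamma_{i-1}.
\end{align*}
Both are at least $2/9-5/64>1/8$. In the first model, a single examination at $i$ has weight $\alpha_i$, and the pair of examinations $\{i,i+1\}$ has weight $\gamma_i$. The second model uses $\tilde F$, $\tilde\alpha$ and $\tilde\gamma$.

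In the first model, the brackets $(0,i]$ and $(i,\infty]$ have weights
\begin{align*}
(\alpha_i+\gamma_i)F_i&=F_i\tilde F_i(1-\tilde F_i+\gamma_i-\gamma_{i-1}),\\
(\alpha_i+\gamma_{i-1})(1-F_i)&=(1-F_i)(1-\tilde F_i)(\tilde F_i-\gamma_i+\gamma_{i-1}).
\end{align*}
They have the same weights in the second model, because $\sigma_i-\sigma_{i-1}=F_i-\tilde F_i$. The bracket $(i,i+1]$ has weight $\rho\,\I(i\text{ odd})$ in the first model and $\rho\,\I(i\text{ even})$ in the second. The total weights thus agree, and they lie in $[N/8,N]$. After normalization, $J-\tilde J$ is an alternating sum of equal terms, so $\|J-\tilde J\|_\infty\le8\rho/N\le\ell^{-4}$.

Take $\ell=\max(8,\lceil\epsilon^{-1/4}\rceil)$ and give the rule the fit $J$. In both models, a single examination at $i$ has probability at least $1/(8N)$. The two losses at $t=N$ therefore sum to at least $(16N)^{-1}\sum_i(F_i-\tilde F_i)^2\gtrsim\ell^{-2}\gtrsim\sqrt\epsilon$.
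\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:br}(c)]
Let $\delta:=r^{1/4}/4$. In the first model, $F(1/3)=1/2-\delta$ and $F(2/3)=1/2+\delta$. A participant is examined only at $1/3$, only at $2/3$, or at both times, with probabilities $1/2-\delta$, $1/2-\delta$ and $2\delta$. In the second model, $\tilde F(1/3)=\tilde F(2/3)=1/2$, and each of the two single examinations has probability $1/2$. Linear interpolation puts both distributions in $\cF_2$.

Each of the four brackets with an endpoint at $0$ or $\infty$ has probability $1/4-\delta^2$ in the first model and $1/4$ in the second. The bracket $(1/3,2/3]$ has probabilities $4\delta^2$ and $0$. By Minkowski's inequality, the regressions of any scheme differ by a pooled error of at most $(8\delta^2)^2\le r$. Give the rule the regressions of the first model. In either model the loss is at least $\frac14\cdot\frac23|D(1/3)|$, and in one of them $|D(1/3)|\ge\delta/2$.
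\end{proof}

\end{document}
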